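# When can auxiliary modes be eliminated exactly from a continuous quantum measurement?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum system (the *plant*) monitored through damped bosonic modes (the *bath*) obeys the non-Markovian stochastic master equation of Yang, Miao and Chen [Phys. Rev. A **85**, 040101(R) (2012)]. Whether this equation closes on finitely many variables has been decided example by example. We settle the question for every finite-level plant coupled to one mode, at any coupling strength. The equation closes if and only if each irreducible block of the plant is a single level or keeps the photon number bounded. Otherwise no finite set of continuous functions of the record suffices, even for an arbitrarily short time. For a Hermitian coupling operator and any finite number of modes, it closes if and only if that operator commutes with the plant Hamiltonian. We list all solvable two- and three-level plants in a single-mode cavity. The Rabi and driven Jaynes–Cummings models are excluded, while a family of driven three-level atoms without a conserved excitation number is solvable.

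***Introduction.***—Atoms and superconducting qubits are often read out through a cavity whose memory cannot be neglected. Feedback control then calls for an exact equation for the conditional state of the plant, with finitely many variables. Building on non-Markovian quantum state diffusion [1], Yang, Miao and Chen [2] derived a stochastic master equation (SME) for the plant; see also Diósi [3]. Their SME is self-contained only if certain plant–bath correlations can be expressed through the plant. They achieved this for the Jaynes–Cummings model and for linear optomechanics, and left the general case open.

Later exact descriptions of a general plant use an infinite hierarchy [4] or a stochastic memory kernel [5]. Finite reductions are known for quantum nondemolition (QND) readout [6,7] and for filters with suitable invariant linear subspaces [8]. An infinite hierarchy does not exclude a closure in other, nonlinear variables. In classical filtering such closures are ruled out by Lie-algebraic arguments [9], and Amini and Gough introduced the corresponding quantum algebra [10]. The closest result to ours is Emerson's [11]. He used the rank of the past-to-future response to classify differentiable finite filters for one bosonic mode with a polynomial Hamiltonian.

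Here we obtain a necessary and sufficient condition for a finite-level plant behind a cavity. It holds at all parameter values and allows arbitrary continuous auxiliary variables. The rank test comes from Refs. [9,11]. What is new is the determination of all plants that pass it, including an unexpected solvable family.

***Model.***—We use the model of Ref. [2] with a $d$-level plant, $m$ modes and $\hbar=1$:

$$
H=H_p+\sum_k\big[\omega_ka_k^\dagger a_k+g_k(La_k^\dagger+L^\dagger a_k)\big],\qquad \ell=\sum_k\sqrt{\gamma_k}\,a_k .\tag{1}
$$

The frequencies $\omega_k$ are distinct, $\gamma_k>0$, and the real vector $g$ is nonzero. The bath starts in vacuum and leaks through $\ell$ into a probe field, which is homodyned with unit efficiency. The homodyne phase is absorbed in $a_k$ and $L$.

The plant space is an orthogonal sum of *blocks*, the minimal subspaces invariant under $H_p$, $L$ and $L^\dagger$. Put $H_{\rm eff}=H-i\ell^\dagger\ell$. We call a block *blockaded* if its states, with the bath in vacuum, lie in a space $\mathcal F$ of bounded photon number that is invariant under $H_{\rm eff}$ and $\ell$.

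A conserved excitation number gives an example. If a Hermitian $\mathcal N$ satisfies $[\mathcal N,H_p]=0$ and $[\mathcal N,L]=-L$, take for $\mathcal F$ the spectral subspace $\mathcal N+\sum_ka_k^\dagger a_k\le\max\mathcal N$.

***Conditional dynamics.***—Let $Z_t$ be the integrated current, with $dZ^2=2dt$. The unnormalized joint state obeys

$$
d\psi=-iH_{\rm eff}\psi\,dt+\ell\psi\,dZ=K\psi\,dt+\ell\psi\circ dZ,\qquad K=-iH_{\rm eff}-\ell^2 ,\tag{2}
$$

where $\circ$ denotes the Stratonovich form. Normalizing and tracing out the bath gives the SME of Ref. [2], up to a phase convention:

$$
\begin{aligned}
d\rho_p={}&-i[H_p,\rho_p]dt-i\sum_kg_k\big([L^\dagger,\varrho_k]+[L,\varrho_k^\dagger]\big)dt\\
&+\sum_k\sqrt{2\gamma_k}\,\big(\varrho_k+\varrho_k^\dagger-\rho_p\,{\rm tr}(\varrho_k+\varrho_k^\dagger)\big)dW .
\end{aligned}\tag{3}
$$

Here $\varrho_k={\rm Tr}_b(a_k\rho_{pb})$ and $dZ=2\langle\ell+\ell^\dagger\rangle dt+\sqrt2\,dW$.

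We represent the bath by functions of independent standard Gaussian variables $q_k$, with average $\mathbb E$. Then $a_k=\partial_k$, $a_k^\dagger=q_k-\partial_k$, and states with at most $N$ photons are polynomials of degree at most $N$. Set $A=-iH_p$, $B=-iL$, $s_k=\sqrt{\gamma_k}$ and $M=i\,{\rm diag}(\omega)+ss^T$. We find

$$
\begin{aligned}
K&=\sum_kq_k\big(g_kB-(M\partial)_k\big)+G(\partial),\\
G(\xi)&=A-(B+B^\dagger)\,g\cdot\xi+i\sum_k\omega_k\xi_k^2 .
\end{aligned}\tag{4}
$$

Let $\Psi_t(q)$ be the $d\times d$ matrix solution of Eq. (2) starting from the identity $I$. For an initial plant state $\rho$, put $\sigma_t=\mathbb E\,\Psi_t\rho\Psi_t^\dagger$. The likelihood of the record is $p_t={\rm tr}\,\sigma_t$, and

$$
\rho_p=\sigma_t/p_t,\qquad \varrho_k=\mathbb E\,(\partial_k\Psi_t)\rho\Psi_t^\dagger/p_t .\tag{5}
$$

We need this solution for every individual record. The operator $E=[\ell,K]=(s\cdot g)B-s^TM\partial$ commutes with $\ell$, so Itô's formula gives

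$$
\Psi_t=e^{Z_t\ell}\Phi_t,\qquad \dot\Phi=(K-Z_tE)\Phi .\tag{6}
$$

Equation (6) is solved by Ovsyannikov's method [12]. Use the norms $\|f\|_\lambda=\sup_\alpha\lambda^{-|\alpha|}\|\partial^\alpha f(0)\|$ on entire functions of exponential type. They satisfy

$$
\|\partial_kf\|_\lambda\le\lambda\|f\|_\lambda,\qquad \|q_kf\|_{\lambda'}\le\|f\|_\lambda/(\lambda'-\lambda)\quad(\lambda'>\lambda).
$$

Going from $\lambda\ge1$ to $2\lambda$ in $n$ equal steps bounds the $n$th Dyson term by $|t|^n(cn+c')^n/n!\le e^{c'/c}(ec|t|)^n$. The constant $c$ is independent of $\lambda$ and of the bounded record. The series can therefore be iterated with a fixed time step, forward or backward. In particular $p_t>0$. The solution is analytic along lines in the space of records, and continuous under their bounded pointwise convergence.

Let $\mathcal G$ be the group of finite products $U$ of factors $e^{\tau K}$ and $e^{u\ell}$, with $\tau,u$ real. The *duration* $|U|$ is the sum of the $\tau$'s. A step-function record produces such a product, with positive $\tau$'s. A *family* is a product with a fixed pattern of factors and free parameters. It acts analytically in these parameters and contains the identity. We write $\mathcal O=\mathcal G I$.

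***Exact elimination of bath modes.***—We say that the plant has *finite memory* if, for each initial state $\rho$, there exist

- times $0<t<T$;
- nonempty open sets, in the uniform norm, of continuous records on $[0,t]$ and of continuations (increments) on $[t,T]$;
- a continuous map $S$ from these past records to some $\mathbb R^r$,

such that $\sigma_{t'}/p_t$, for $t\le t'\le T$, depends on the past only through $S$. Thus $S$ must determine the future plant state and the statistics of the future current, but only locally.

**Theorem.** *Suppose that $m=1$, or that $L$ is normal. The following are equivalent.*

*(i) The plant has finite memory.*

*(ii) Every block is one-dimensional or blockaded.*

*(iii) For all times and initial states, $\rho_p$ and $\varrho_k$ are smooth functions of finitely many variables that obey closed stochastic equations with smooth coefficients.*

*For normal $L$, (ii) is equivalent to $[H_p,L]=0$. For arbitrary $L$ and $m$, (ii) implies (iii), (iii) implies (i), and (i) implies ${\rm ad}_L^{\,n}H_p=0$ for some $n$.*

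Here ${\rm ad}_XY=[X,Y]$. The last condition is known as a requirement for a terminating noise expansion in quantum state diffusion [13]. We show that it constrains every finite description.

To see that (ii) implies (iii), note that $\Psi_t$ is block diagonal. On a blockaded block its columns stay in $\mathcal F$, where Eq. (2) is a finite linear system. On a one-dimensional block, $A$ and $B$ are numbers, and Eq. (4) gives $\Psi_t=w\,e^{c\cdot q}$ with

$$
\dot c=Bg-Mc,\qquad dw=w\,[G(c)\,dt+(s\cdot c)\circ dZ],\qquad c(0)=0,\quad w(0)=1 .\tag{7}
$$

The Gaussian averages (5) then close Eq. (3).

To see that (iii) implies (i), append the variable $p_t$, which obeys $dp=p\langle\ell+\ell^\dagger\rangle dZ$. The solution of a smooth stochastic equation driven by one Brownian motion is a continuous function of the driving path, on the open set of paths where it exists [14]. It reproduces $\sigma_{t'}$ almost surely, hence everywhere on that set by continuity. Take for $S$ the variables at time $t$. This argument also applies to a closure that lasts only for a short time.

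The converse statements occupy the next three sections.

***Response to the record.***—Let $\mathfrak J$ be the real span of $\ell$ and its iterated commutators with $K$ and $\ell$. It is a Lie algebra. Consider kernels $\chi(q,q')$ that are finite sums of terms $f(q)\rho\tilde f(q')^\dagger$. An element $V\in\mathcal G$ acts on both $f$ and $\tilde f$.

Call $\chi$ *invisible* if $\mathbb E\,(V\chi V^\dagger)(q,q)=0$ for all $V\in\mathcal G$. By differentiation in $V$, invisibility is preserved by $\chi\mapsto Y\chi+\chi Y^\dagger$ for every $Y\in\mathfrak J$.

**Lemma 1.** *If the plant has finite memory, there is an $r_0$ with the following property. For every $\Psi\in\mathcal O$, the $X\in\mathfrak J$ for which*

$$
\chi_X=(X\Psi)(q)\,\rho\,\Psi(q')^\dagger+\Psi(q)\,\rho\,(X\Psi)(q')^\dagger
$$

*is invisible for all Hermitian $\rho$ form a subspace of codimension at most $r_0$.*

*Proof.* Fix a state $\rho$ and vary the past record in finitely many directions. Take any finite list of real and imaginary parts of entries of $\sigma_{t'}/p_t$, for various $t'$ and continuations. Its Jacobian has rank at most $r$. Otherwise $S$ would be injective on an open piece of an $(r+1)$-dimensional slice, contradicting invariance of domain.

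Without the divisor $p_t$ the rank is at most $r+1$, so all minors of size $r+2$ vanish. By analyticity they vanish for all continuous records and continuations. By pointwise approximation they vanish for step functions.

Analyticity in the parameters extends this to all pasts $U\in\mathcal G$ with $|U|=t$ and all futures $V\in\mathcal G$. The restriction on $|U|$ is removed by moving a factor $e^{\tau K}$ between $U$ and $V$.

A step variation of the record inserts a factor $\ell$ into $U$. Writing $U=U_1U_1^{-1}U_2U_2^{-1}\cdots U$, we obtain the variations $U_i\ell U_i^{-1}\Psi$ of $\Psi=UI$, with independent arbitrary $U_i\in\mathcal G$. Differentiating each column of a minor in the parameters of its own $U_i$ replaces $U_i\ell U_i^{-1}$ by any iterated commutator. Hence the invisible $X$ have codimension at most $r+1$. Finally, intersect over $d^2$ linearly independent states $\rho$. ∎

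***Normal coupling.***—We first prove the commutator condition, for any $L$ and $m$. Write $\delta X=[X,K]$. Equation (4) gives

$$
\delta(v\cdot\partial)=(v\cdot g)B-v^TM\partial .
$$

The rows $s^TM^j$ span the same space as the rows $s^T{\rm diag}(\omega)^j$, namely $\mathbb C^m$. Let $j$ be the first index with $s^TM^jg\ne0$. Then $Y_0=\delta^j\ell=v\cdot\partial$ with $\beta=v\cdot g\ne0$, and

$$
\delta^2Y_0=\beta\,[B,A-B^\dagger g\cdot\partial]-(v^TMg)B+v^TM^2\partial .
$$

Order all $q$'s to the left. Each further $\delta$ raises the degree in $q$ by at most one, and acts on the top term as $-(g\cdot q)\,{\rm ad}_B$. For $X_n=\delta^{n+2}Y_0$ with $n\ge1$ we obtain

$$
X_nI=(-1)^n\beta\,(g\cdot q)^n\,{\rm ad}_B^{\,n+1}A+\text{terms of lower degree}.\tag{8}
$$

By Lemma 1 at $\Psi=I$, some nontrivial real combination $X$ of the $X_n$ has invisible $\chi_X$. Let $n$ be the largest index in it, and apply $Y_0$ to $\chi_X$ $n$ times. Since $Y_0I=0$, the result is $Q\rho+\rho Q^\dagger$, where $Q$ is a nonzero multiple of ${\rm ad}_B^{\,n+1}A$. This vanishes for all $\rho$, so $Q$ is scalar. It is also traceless, so ${\rm ad}_B^{\,n+1}A=0$.

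If $L$ is normal, ${\rm ad}_L$ is diagonalizable, and therefore $[H_p,L]=0$. Then $H_p$ and $L$ have a common orthonormal eigenbasis, and all blocks are one-dimensional. This proves the theorem for normal $L$.

***Non-normal coupling to one mode.***—Finite memory passes to each block. It remains to show that a single block with $m=1$, non-normal $L$ and finite memory is blockaded. Absorb $g$ in $L$, rescale $\ell$ to $\partial$, and put $\Delta=\omega_1$ and $\kappa=\gamma+i\Delta$. Then

$$
K=qE+G(\partial),\qquad E=B-\kappa\partial,\qquad G(\xi)=A-(B+B^\dagger)\xi+i\Delta\xi^2 .
$$

We will use the following identity, for maps $S_0,T$ between spaces that reduce $B$:

$$
BS_0=S_0B\quad\Longrightarrow\quad{\rm tr}\,S_0^\dagger(B^\dagger T-TB^\dagger)=0 .\tag{9}
$$

The next lemma is where the damping of the mode enters.

**Lemma 2.** *Let $B,\Lambda,\beta$ be operators on a finite-dimensional Hilbert space, and let $\nu\in\mathbb C$. Let $\mathcal R$ be a space of vector-valued rational functions, linear over $\mathbb C(\xi)$, that is invariant under $B$ and under*

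$$
f\mapsto(\Lambda-\xi B^\dagger)f+(\beta+\nu\xi)f' .\tag{10}
$$

*Let $\mathcal R_\infty$ be the limit of its fibres as $\xi\to\infty$. Write the fibres as graphs of $T(\xi)=T_1/\xi+T_2/\xi^2+\cdots$, mapping $\mathcal R_\infty$ (index 1) to its orthogonal complement (index 2).*

*(a) $\mathcal R_\infty$ reduces $B$, $BT=TB$, and $\Lambda_{21}=B^\dagger T_1-T_1B^\dagger$.*

*(b) If $\Lambda$ is anti-Hermitian and ${\rm Re}\,\nu\ne0$, then $\mathcal R_\infty$ also reduces $\Lambda$.*

*Proof.* Apply $B$ and the map (10) to $f=w+Tw$, with $w\in\mathcal R_\infty$. The leading orders show that $B$ and $B^\dagger$ preserve $\mathcal R_\infty$. Invariance of the graph under $B$ then gives $BT=TB$. Invariance under (10) gives

$$
\Lambda_{21}+\Lambda_{22}T-\xi B^\dagger T+\nu\xi T'=T\Lambda_{11}-\xi TB^\dagger+O(\xi^{-2}).
$$

The constant term proves (a). The $1/\xi$ term is

$$
\Lambda_{22}T_1-T_1\Lambda_{11}-\nu T_1=B^\dagger T_2-T_2B^\dagger .
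$$

Multiply by $T_1^\dagger$, take the real part of the trace, and use Eq. (9). Under the hypotheses of (b) this leaves ${\rm Re}\,\nu\;{\rm tr}\,T_1^\dagger T_1=0$. Hence $T_1=0$ and $\Lambda_{21}=0$. ∎

*Step 1: $\dim\mathfrak J\Psi\le r_0+1$ for all $\Psi\in\mathcal O$.* An invisible kernel satisfies $\mathbb E\,\chi(q+u,q+u)=0$ for all real $u$. By uniqueness of the Laplace transform, $\chi(q,q)=0$.

Suppose $\det\Psi(0)\ne0$, and let $X$ lie in the subspace of Lemma 1. Near $q=0$, the matrix $F=\Psi^{-1}X\Psi$ satisfies $F\rho+\rho F^\dagger=0$ for all $\rho$. Therefore $X\Psi=i\theta(q)\Psi$ with $\theta$ real, and

$$
\chi_X=i[\theta(q)-\theta(q')]\,\Sigma,\qquad \Sigma=\Psi(q)\rho\Psi(q')^\dagger .
$$

Now apply the operator

$$
Y=[E,K]=D\,\partial+[B,A]-\kappa B,\qquad D=\kappa^2+[B^\dagger,B].
$$

On the diagonal we get $\theta'(D\Sigma-\Sigma D^\dagger)=0$, where $\Sigma$ ranges over all Hermitian matrices. Since $B$ is not normal, $D$ is not scalar. So $\theta$ is constant, and the bound follows.

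The bound is expressed by the vanishing of minors of Taylor coefficients. It therefore extends to all of $\mathcal O$, because $\det\Psi(0)\neq0$ on a dense subset of every family.

*Step 2: every $\Psi\in\mathcal O$ is an exponential polynomial.* By this we mean that $P(\partial)\Psi=0$ for some nonzero scalar polynomial $P$. The least degree of $P$ is the *order*.

Having order at most $n$ means that $f,f',\dots,f^{(n)}$ are linearly dependent, which is again a condition on minors. By Baire's theorem and analyticity, an analytic family of exponential polynomials has bounded order. Its difference quotients then have bounded order too, so its parameter derivatives are exponential polynomials.

For $k\ge1$, the element ${\rm ad}_Y^kE\in\mathfrak J$ is a matrix polynomial in $\partial$ with leading term $({\rm ad}_D^kB)\,\partial^k$. This term is nonzero. Indeed, ${\rm ad}_D$ is diagonalizable and

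$$
{\rm tr}\,B^\dagger[D,B]=-{\rm tr}\,[B^\dagger,B]^2\ne0 .
$$

These elements thus span an infinite-dimensional complex space $\mathfrak X$. By Step 1, each $\Psi\in\mathcal O$ is annihilated by a subspace of finite codimension in $\mathfrak X$.

Let $\mathcal R(\Psi)$ be the span over $\mathbb C(\xi)$ of the polynomial rows $v$ with $v(\partial)\Psi=0$. A polynomial row belongs to $\mathcal R(\Psi)$ exactly when $v(\partial)\Psi$ is an exponential polynomial. For dimensional reasons, $\mathcal R=\bigcap_{\Psi\in\mathcal O}\mathcal R(\Psi)$ equals a finite intersection. It therefore contains the rows of a nonzero element of $\mathfrak X$, and $\mathcal R\ne0$.

Take a polynomial row $v\in\mathcal R$. Differentiating $v(\partial)U\Psi$ in $U$ shows that $v(\partial)K\Psi$ and $v(\partial)E\Psi$ are exponential polynomials. Since $vK=q\,vE+v'E+vG$, it follows that

$$
vB\in\mathcal R,\qquad v(A-\xi B^\dagger)+v'(B-\kappa\xi)\in\mathcal R .
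$$

These relations extend to rational $v\in\mathcal R$. After transposition, Lemma 2(b) applies with $\nu=-\kappa$. The block is irreducible, so $\mathcal R$ contains all rows. This proves the claim.

*Step 3: the order is bounded on $\mathcal O$.* A parameter derivative of a family, at the point $\Psi$, has the form $UXU^{-1}\Psi$ with $X=K$ or $\partial$. Taylor expansion in $U$ places it in $\mathfrak J\Psi+\mathbb RK\Psi$. Hence all families have Jacobian rank at most $r_0+2$.

Choose a family $U_0(\epsilon)I$ that attains the largest rank, at $\epsilon=\epsilon_0$. Let $n_0$ bound its order. For any other family $U(\eta)$, the combined family $U(\eta)U_0(\epsilon)I$ has the same rank near $(0,\epsilon_0)$.

Apply the constant rank theorem to any sufficiently long finite list of Taylor coefficients. Near $(0,\epsilon_0)$, the combined family takes only values already taken by $U_0(\epsilon)I$. Each minor expressing order at most $n_0$ thus vanishes on an open set, and so identically. Setting $\epsilon=0$ gives the claim.

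*Step 4: motion of the exponents.* Choose $\Psi_*\in\mathcal O$ of the largest order $n$ and, subject to this, with the most distinct exponents. In any family, near the identity, the minimal polynomial of $U\Psi_*$ has degree $n$ and analytic coefficients. The number of its distinct roots can neither fall nor rise. Consequently

$$
U\Psi_*=\sum_je^{c_j(U)q}f_j(U;q),
$$

with distinct analytic exponents $c_j$ and analytic polynomials $f_j$ of constant degree.

Left multiplication by $e^{u\partial}$ does not change $c_j$. Under $e^{\tau K}$, terms with different exponents evolve separately. The highest power of $q$ gives

$$
(B-\kappa c_j-\partial_\tau c_j)f_j^{\rm top}=0 .
$$

Thus $\partial_\tau c_j=b_j-\kappa c_j$, where $b_j$ is an eigenvalue of $B$, constant by continuity. By induction on the factors of $U$, the $j$th term is $U$ applied to the $j$th term of $\Psi_*$, and its exponent follows this flow for the time $|U|$.

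Suppose that all exponents are stationary. Then one fixed $P(\partial)$ annihilates $U\Psi_*$ near the identity, and hence for all $U$. The columns of the elements of $\mathcal O$ therefore span a finite-dimensional space. It contains the constants and is invariant under $K$ and $\partial$. Its polynomial part is the required space $\mathcal F$.

*Step 5: no exponent can move.* Suppose that one does, with eigenvalue $b$. Let $c(\tau)$ solve $\dot c=b-\kappa c$ with $c(0)=c$. Define $\mathcal P(c)$ as the space of vector polynomials $f$ of degree below $n$ such that

$$
\big(\partial-c(|U|)\big)^nU\,e^{cq}f=0\quad\text{for all }U\in\mathcal G .\tag{11}
$$

Each $U$ maps $e^{cq}\mathcal P(c)$ bijectively onto the corresponding space at $c(|U|)$. By Step 4 and analyticity, $\mathcal P(c)\ne0$ along a nonconstant trajectory.

Taylor expansion in $U$ turns Eq. (11) into linear equations for $f$ with coefficients polynomial in $c$. Apart from finitely many $c$, the spaces $\mathcal P(c)$ are thus the fibres of a nonzero space $\mathcal P$ over $\mathbb C(c)$.

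This space is invariant under $\partial$. For $f\in\mathcal P$, the vector $e^{-c(\tau)q}e^{\tau K}e^{cq}f(c)-f(c(\tau))$ lies in $\mathcal P(c(\tau))$ and vanishes at $\tau=0$. Dividing by $\tau$ and letting $\tau\to0$ shows that $\mathcal P$ is invariant under

$$
q(C-\kappa\partial)+G(\partial+c)+(\kappa c-b)\,\frac{d}{dc},\qquad C=B-b .
$$

The commutator with $\partial$ shows that $\mathcal P$ is invariant under $B$. Dropping polynomials in $B$, $\partial$ and $c$, we obtain invariance under

$$
\Lambda-cB^\dagger+(\kappa c-b)\frac d{dc},\qquad \Lambda=q(C-\kappa\partial)+A-B^\dagger\partial .\tag{12}
$$

Apply Lemma 2(a) in the space of polynomials of degree at most $n$, taking different powers of $q$ orthonormal and truncating $\Lambda$ to that space.

Let $Q$ project $\mathbb C^d$ onto $(\ker C\cap\ker C^\dagger)^\perp$. It is a polynomial in $B$ and $B^\dagger$ and commutes with both. Hence $\mathcal P_1=Q\mathcal P_\infty$ lies in $\mathcal P_\infty$ and reduces $B$. Suppose $\mathcal P_1\ne0$, and let $j<n$ be its highest degree. Let $\pi_j$ extract the coefficient of $q^j$.

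The map $Q\pi_{j+1}$ annihilates $\mathcal P_\infty$. Applying it to the formula for $\Lambda_{21}$ gives, on $\mathcal P_1$,

$$
C\pi_j=B^\dagger\tilde T-\tilde TB^\dagger,\qquad \tilde T=Q\pi_{j+1}T_1 .
$$

The left side intertwines $B$, so Eq. (9) forces $C\pi_j=0$ on $\mathcal P_1$. The nonzero space $\pi_j\mathcal P_1$ is then annihilated by $C$ and invariant under $C^\dagger$. For $w$ in it, $\|C^\dagger w\|^2=\langle w,CC^\dagger w\rangle=0$. So it lies in both the kernel and the range of $Q$, which is impossible.

Therefore $C\mathcal P_\infty=0$, and $BT=TB$ gives $C\mathcal P=0$. The elements of $\mathcal P$ independent of $q$ form a nonzero subspace, by invariance under $\partial$. On this subspace the operator (12) reduces to $A-cB^\dagger+(\kappa c-b)\,d/dc$. By Lemma 2(b) and irreducibility, the subspace is everything. Then $C=0$, so $B$ is scalar, contrary to non-normality.

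This completes the proof of the theorem. ∎

Only $d^2$ linearly independent initial states were used. For a block that violates (ii), the initial states with finite memory therefore lie in a proper linear subspace.

***Two-level atom in a cavity.***—We now make (ii) explicit for $m=1$, with $g$ absorbed in $L$. Write $x^k$ for $(a^\dagger)^k|{\rm vac}\rangle$, so that $a=\partial_x$ and

$$
H_{\rm eff}=H_p+xL+L^\dagger\partial_x+\zeta\,x\partial_x,\qquad \zeta=\Delta-i\gamma .
$$

For a blockaded block, let $F_k\subset\mathbb C^d$ consist of the coefficients of $x^k$ in elements of $\mathcal F$ of degree at most $k$. Then $F_0=\mathbb C^d$, $F_{k+1}\subset F_k$ and $LF_k\subset F_{k+1}$. In particular, *$L$ is nilpotent*.

Since $[a,H_{\rm eff}]=L+\zeta a$, the operator $L$ preserves $\mathcal F$. The commutator $[H_{\rm eff},L]=[H_p,L]+[L^\dagger,L]\partial_x$ has zero trace on $\mathcal F$, so

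$$
\sum_k{\rm tr}_{F_k}[H_p,L]=0 .\tag{13}
$$

Let $n$ be the last index with $F_n=\mathbb C^d$, and put $F=F_{n+1}$. All polynomials of degree at most $n$ lie in $\mathcal F$, and ${\rm ran}\,L\subset F\ne\mathbb C^d$. Applying $H_{\rm eff}$ to $x^{n+1}w$ gives

$$
w\in F\cap\ker L\quad\Longrightarrow\quad H_pw\in F .\tag{14}
$$

For an irreducible qubit, $L\propto|0\rangle\langle1|$ and $F$ is spanned by $|0\rangle$. By Eq. (14), $H_p$ is diagonal. Hence *a qubit has an exact finite SME only for QND coupling, where $H_p$, $L$ and $L^\dagger$ commute, and for the undriven Jaynes–Cummings model solved in Ref. [2].*

Any transverse drive on the atom destroys the Jaynes–Cummings closure. So does a counter-rotating term, or a cavity drive, which adds a constant to $L$. In particular, the infinite hierarchy of the driven model in Ref. [4] has no finite replacement. The Rabi model with nonzero level splitting has no closure for any finite number of modes.

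***Three-level atom in a cavity.***—Consider an irreducible blockaded qutrit, and write $H_{jk}=\langle j|H_p|k\rangle$.

First let $L=l|0\rangle\langle2|$ have rank one. If $|0\rangle$ is an eigenvector of $H_p$, an excitation number is conserved. Otherwise Eq. (14) gives $F={\rm span}(|0\rangle,H_p|0\rangle)$. If $F=\ker L$, then $|2\rangle$ is an eigenvector of $H_p$, and again an excitation number is conserved.

In the remaining case $H_{20}\ne0$. Each nonzero $F_k$ is then $\mathbb C^3$, $F$ or ${\rm span}\,|0\rangle$, and the last of these occurs. Their traces in Eq. (13) are $0$, $0$ and $-lH_{20}$, a contradiction.

Now let $L$ have rank two. In a suitable orthonormal basis,

$$
L=l_1|0\rangle\langle1|+l_2|1\rangle\langle2|+l_3|0\rangle\langle2|,\qquad l_1l_2\ne0 .
$$

Then $F={\rm span}(|0\rangle,|1\rangle)$, and Eq. (14) gives $H_{20}=0$. Put $N=n+2$. Let $\mathcal F'$ be the span of $x^{N-1}F$ and all polynomials of degree at most $N-2$. Applying $H_{\rm eff}$ to $x^{N-1}|1\rangle$ shows that $\mathcal F$ contains

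$$
\varphi=l_1x^N|0\rangle+H_{21}x^{N-1}|2\rangle .
$$

Modulo $\mathcal F'$,

$$
\begin{aligned}
H_{\rm eff}\varphi={}&\big[l_1(H_{00}+N\zeta)+l_3H_{21}\big]x^N|0\rangle+\big[l_1H_{10}+l_2H_{21}\big]x^N|1\rangle\\
&+\big[Nl_1l_3^*+H_{21}\big(H_{22}+(N-1)\zeta\big)\big]x^{N-1}|2\rangle .
\end{aligned}\tag{15}
$$

If $H_{21}=0$, Eq. (13) gives $H_{10}=0$. Equation (15) then gives $l_3=0$, because $|2\rangle\notin F$. This is the excitation-conserving ladder.

If $H_{21}\ne0$, then $x^N|0\rangle\notin\mathcal F$. It follows that $F_N={\rm span}\,|0\rangle$, since applying $L$ to an element with leading term $x^N|1\rangle$ would put $x^N|0\rangle$ in $\mathcal F$. So Eq. (15) must be a multiple of $\varphi$. The conditions are

$$
\begin{gathered}
H_{20}=0,\qquad l_1H_{10}+l_2H_{21}=0,\\
H_{22}-H_{00}-\Delta+i\gamma=\frac{l_3H_{21}}{l_1}-N\,\frac{l_1l_3^*}{H_{21}} .
\end{gathered}\tag{16}
$$

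Conversely, if they hold for an integer $N\ge2$, then $\mathcal F'\oplus\mathbb C\varphi$ is invariant under $a$ and $H_{\rm eff}$.

Thus *an irreducible qutrit has an exact finite SME if and only if it conserves an excitation number or satisfies Eq. (16) for some integer $N\ge2$.* In the second case, Eq. (2) closes on a space of dimension $3N$.

The second case is distinct from the first. Since $\gamma>0$, Eq. (16) requires $l_3\ne0$, so ${\rm tr}\,L^2L^\dagger=l_1l_2l_3^*\ne0$. A conserved excitation number would make $L$ unitarily equivalent to $e^{i\theta}L$ and force this trace to vanish. Moreover, Eq. (16) determines $N$ uniquely, so the $N$-photon level is actually reached.

An explicit member of the family, for any $N\ge2$, real $g\ne0$, $\Delta$ and $\gamma>0$, is

$$
\begin{aligned}
H_p&=\Delta|2\rangle\langle2|+g\big(|1\rangle\langle2|-|0\rangle\langle1|+{\rm h.c.}\big),\\
L&=g\big(|0\rangle\langle1|+|1\rangle\langle2|\big)+\frac{i\gamma}{N+1}|0\rangle\langle2| .
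\end{aligned}\tag{17}
$$

This atom is continuously driven, yet the cavity never holds more than $N$ photons. Exact blockade is known in nonlinearly driven Kerr cavities [15]. Here the cavity and its coupling are linear, and the cutoff comes from interference in the atom.

***Conclusions.***—For a finite-level plant behind one cavity mode, we have determined when the SME of Ref. [2] can be made self-contained, and have given the closed equations whenever it can. One-dimensional blocks and photon blockade are the only mechanisms, and nonlinear auxiliary variables add no further cases. For normal coupling the classification holds with any finite number of modes.

For several modes with non-normal coupling we have a sufficient condition and a separate necessary one, but no equivalence. Oscillator plants and inefficient detection are not covered. The obstruction concerns exact closure and does not rule out accurate finite approximations.
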